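# Bordered Heegaard Floer homology from one closed diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the invariance and pairing theorems of Lipshitz, Ozsváth and Thurston, starting from Heegaard Floer theory for closed and sutured manifolds. The Floer complex of a certain closed diagram is the complex of morphisms between two type $D$ modules. This yields the structure equation and the pairing theorem. It also yields invariance: the identity morphism is a Floer cycle, and the usual triangle maps carry it to a homotopy equivalence.

## 1. Introduction

### 1.1. Background

Ozsváth and Szabó [OS] assign a chain complex $\widehat{CF}(Y)$ to a closed, oriented three-manifold $Y$. Bordered Floer homology, due to Lipshitz, Ozsváth and Thurston [LOT], recovers this complex from a decomposition of $Y$ along a surface. The surface is described by a pointed matched circle $\mathcal Z$ and is assigned a differential algebra $\mathcal A(\mathcal Z)$. Each of the two pieces is assigned a module.

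In [LOT] the modules count holomorphic curves asymptotic to Reeb chords. The shorter of the two proofs of the pairing theorem given there is a calculation in nice diagrams. It rests, however, on invariance, which requires bordered continuation maps, triangle maps and homotopies, all compatible with the algebra. Our aim is to do without them.

### 1.2. The bordered package

We work over $\mathbb F_2$ and without gradings. Every bordered three-manifold has a nice diagram $\mathcal H$. If $\partial\mathcal H=\mathcal Z$, counting polygons gives a left differential module $N(\mathcal H)$ over $\mathcal A(-\mathcal Z)$, and duality gives a right differential module $M(\mathcal H)$ over $\mathcal A(\mathcal Z)$. With these models we prove Theorems 1.1–1.3 of [LOT].

**Theorem 1.1.** *The homotopy type $\widehat{CFD}(Y)$ of $N(\mathcal H)$ depends only on the bordered manifold $Y$ represented by $\mathcal H$.*

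**Theorem 1.2.** *The $\mathcal A_\infty$ homotopy type $\widehat{CFA}(Y)$ of $M(\mathcal H)$ depends only on $Y$.*

**Theorem 1.3.** *If the boundaries of $Y_1$ and $Y_2$ are parametrized by $\mathcal Z$ and $-\mathcal Z$, then*
$$\widehat{CF}(Y_1\cup_\partial Y_2)\simeq \widehat{CFA}(Y_1)\mathbin{\widetilde\otimes}_{\mathcal A(\mathcal Z)}\widehat{CFD}(Y_2).$$

The proofs use no result of [LOT] and no curves with Reeb chords. From two nice diagrams $\mathcal H,\mathcal H'$ we build a closed diagram whose Floer complex is $\operatorname{Hom}_{\mathcal A}(N(\mathcal H),N(\mathcal H'))$. To prove invariance, we start with $\mathcal H'=\mathcal H$ and follow the identity morphism as $\mathcal H'$ undergoes Heegaard moves. Its image is a cycle, so it is automatically a module map. Whether that map is an equivalence is decided in a quotient complex, which is a tensor product of sutured complexes.

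We then check that these are the original invariants. Write $\widehat{CFD}_J(\mathcal H)$ and $\widehat{CFA}_J(\mathcal H)$ for the modules that [LOT] defines using a generic almost complex structure $J$.

**Theorem 1.4.** *For any provincially admissible diagram $\mathcal H$ of $Y$, the modules $\widehat{CFD}_J(\mathcal H)$ and $\widehat{CFA}_J(\mathcal H)$ represent $\widehat{CFD}(Y)$ and $\widehat{CFA}(Y)$.*

This statement presupposes that the curve counts of [LOT] define modules, which we do not reprove. For nice $\mathcal H$ nothing more is needed. For other diagrams we quote one further analytic fact, the standard description of curves after stretching a neck (Section 6.3). Theorems 1.1–1.3 depend on neither.

### 1.3. Previous work

Nice diagrams are due to Sarkar and Wang [SW]. Their bordered version, with the finger along the boundary and the cutting of rectangles into half-strips, is from [LOT, Chapter 8]. Lemma 3.3 follows [LMW]. Proposition 3.4 shortens the Sarkar–Wang algorithm, in the spirit of Plamenevskaya [Pl].

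The triangle in Section 4.2 was found by Auroux [Au] and Zarev [Za]. Its topological meaning, the formulation of pairing by morphisms, and the duality that defines $M$ appear in [LOT2], where the last two are deduced from the pairing theorem. We reverse that order. Our treatment of intersection points flanked by the basepoint follows Honda, Kazez and Matić [HKM]. The Koszul duality of Section 6.2 is proved in [LOT2], and combinatorially by Zhan [Zh1]; we include a short proof.

Auroux [Au] outlines a proof of pairing through Fukaya categories, with foundations explicitly left open. Zhan [Zh2] proves invariance of a combinatorial model built from arcslide bimodules; its identification with $\widehat{CF}$ goes through the bordered theory. The two proofs from [LOT] remain the ones used in new settings such as [LO]. The step that appears to be new here is the deduction of invariance from the identity cycle, in Section 4.4.

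### 1.4. Organization

Sections 2 and 3 treat the algebra and the diagrams. Theorem 1.1 is proved in Section 4, Theorems 1.2 and 1.3 in Section 5, and Theorem 1.4 in Section 6.

## 2. The algebra of a pointed matched circle

We recall the algebra and give a criterion for a module map to be an equivalence.

A *pointed matched circle* $\mathcal Z$ is an oriented circle with a basepoint $z$, points $1,\dots,4k$ numbered in order from $z$, and a division of these points into *pairs* $\{p,p^*\}$. Surgery on the pairs must give a single circle. Let $\sigma_p$ be the interval from $p$ to $p+1$, where $0$ and $4k+1$ both stand for $z$. The surgery condition says:
$$\text{the rule }\sigma_{p^*-1}\mapsto\sigma_p,\text{ started at }\sigma_0,\text{ visits every interval.}\tag{2.1}$$

A *strand* is an interval $[p,q]$ with $1\le p\le q\le 4k$. It is a *chord* if $p<q$ and *horizontal* if $p=q$. We identify $[p,p]$ with $[p^*,p^*]$, and use whichever representative a formula calls for. Strands $[p_1,q_2]$ and $[p_2,q_1]$ *cross* if $p_1<p_2\le q_1<q_2$.

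A basis of $\mathcal A=\mathcal A(\mathcal Z)$ is given by the sets of $k$ strands whose initial points lie in distinct pairs and whose final points lie in distinct pairs.

- The product $ab$ concatenates strands. It is zero if the endpoints do not agree, or if two of the concatenated strands cross both in $a$ and in $b$.
- The differential is the sum, over crossings as above, of the results of replacing the two strands by $[p_1,q_1]$ and $[p_2,q_2]$. A term is omitted if a third strand $[p,q]$ has $p_1<p<p_2$ and $q_1<q<q_2$.

This is the weight-zero summand of the algebra of [LOT], the only summand that acts on the modules there. Reversing strands identifies $\mathcal A(-\mathcal Z)$ with $\mathcal A(\mathcal Z)^{\rm op}$.

Each set $s$ of $k$ pairs gives an idempotent $I(s)$, with all strands horizontal. These span a subring $\mathcal I$. The other basis elements span a differential ideal $\mathcal A_+$, which is nilpotent because total length is additive and bounded. For a chord $\rho$, we also write $\rho$ for the sum of the basis elements whose only chord is $\rho$.

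A *type $D$ module* is a differential $\mathcal A$-module of the form $N=\mathcal A\otimes_{\mathcal I}X$ with $X$ finite-dimensional. Its *reduction* is the complex $N/\mathcal A_+N$. We need the following form of Nakayama's lemma.

**Lemma 2.2.** *An $\mathcal A$-linear chain map of type $D$ modules is a homotopy equivalence if its reduction is a quasi-isomorphism.*

*Proof.* The cone $C$ has acyclic reduction. Choose an $\mathcal I$-linear contraction of the reduction and extend it to an $\mathcal A$-linear map $h\colon C\to C$. Then $\partial h+h\partial=1+\nu$, where $\nu$ is an $\mathcal A$-linear chain map with image in $\mathcal A_+C$. Thus $\nu$ is nilpotent, and $(1+\nu)^{-1}h$ contracts $C$. ∎

## 3. Bordered Heegaard diagrams

This section fixes conventions, lists the results we quote, and constructs nice diagrams.

### 3.1. Definitions and uniqueness

A *bordered diagram* $\mathcal H$ is an oriented surface $\Sigma$ of genus $g$ with one boundary circle, carrying a basepoint $z\in\partial\Sigma$ and two families of disjoint curves. The family $\beta$ has $g$ circles, and $\alpha$ has $g-k$ circles and $2k$ arcs. Each family has connected complement. The ends of the arcs make $\partial\Sigma$ a pointed matched circle $\partial\mathcal H$.

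The manifold $Y$ is obtained from $\Sigma\times[0,1]$ by attaching 2-handles along the $\alpha$-circles in $\Sigma\times0$ and the $\beta$-circles in $\Sigma\times1$. Compressing $\Sigma\times 0$ gives a subsurface $F^\circ\subset\partial Y$ whose complement is a disk. The $\alpha$-arcs cut $F^\circ$ into a disk, and so specify the parametrization of $\partial Y$.

We use the Reidemeister–Singer theorem in the following form.

**(RS)** *After stabilizations near $z$ and a diffeomorphism, two diagrams of the same bordered manifold differ by isotopies and by handleslides over circles.*

For the circles this is the usual theorem for $Y$ with suture $\partial F^\circ$ [JTZ, §2]. The arcs are determined up to isotopy in $F^\circ$, and an isotopy across the scar of a compression is a handleslide.

A *region* is a component of the complement of the curves, and $R_z$ is the region containing $z$. A *domain* is an integral combination of the other regions. It is *periodic* if its boundary is a combination of whole $\alpha$- and $\beta$-circles. A closed diagram is *admissible*, and a bordered diagram is *provincially admissible*, if it has no nonzero, nonnegative periodic domain. The same definitions apply to triple diagrams, and to sutured diagrams, where regions meeting the boundary play the role of $R_z$.

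A *generator* has one intersection point on each circle and at most one on each arc. Draw a crossing $v$ with the $\alpha$-curve horizontal. The multiplicities of a domain from $\mathbf x$ to $\mathbf y$ in the four quadrants satisfy
$$n_{NE}+n_{SW}-n_{NW}-n_{SE}=[v\in\mathbf x]-[v\in\mathbf y].\tag{3.1}$$
A *polygon* from $\mathbf x$ to $\mathbf y$ is such a domain which is an embedded bigon or rectangle, has its sides on the curves, and has no point of $\mathbf x$ in its interior.

### 3.2. Results from the closed theory

We use the cylindrical formulation [Li], for closed diagrams and for balanced sutured diagrams [Ju1], [GW, §§2–3].

**(HF1)** For an admissible diagram and generic $J$, counting curves of index one gives a chain complex. For a closed diagram it represents $\widehat{CF}$. Domains of holomorphic curves are nonnegative. The index of a domain is $e+n_{\mathbf x}+n_{\mathbf y}$, the Euler measure plus the average multiplicities at the points of the two generators.

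**(HF2)** Let $\gamma$ be one of the two families of circles, and obtain $\tilde\gamma$ from it by isotopies and at most one handleslide. Suppose each $\tilde\gamma_j$ meets $\gamma_j$ in two points and misses the other $\gamma_i$. Then $(\gamma,\tilde\gamma)$ is admissible and has a unique top generator $\Theta$. If the triple diagram is admissible, counting triangles with a corner at $\Theta$ is a quasi-isomorphism from the old complex to the new one. The generic almost complex structures defining these two complexes may be prescribed. See [OS, §9], [Li, §§10–11] and [JTZ, §9].

**(HF3)** Suppose an admissible closed diagram has only bigons and rectangles as regions, apart from $R_z$. Then the nonnegative domains of index one are exactly the polygons, and each contributes $1$ to the differential [SW, Theorems 3.3 and 3.4], [Ju2, Theorem 7.4].

We also use a direct consequence of the cylindrical definition. A curve whose domain lies in disjoint subsurfaces is a disjoint union of curves over those subsurfaces, and the indices add. Counts of such curves therefore give tensor product differentials and tensor products of triangle maps.

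### 3.3. Nice diagrams

**Definition 3.2.** A bordered diagram is *nice* if each region other than $R_z$ is a bigon or a rectangle, and those meeting $\partial\Sigma$ are rectangles with one side on $\partial\Sigma$ and the opposite side on $\beta$. A circle in any diagram is *anchored* if both of its sides border $R_z$.

An anchored circle cannot occur in the boundary of a nonnegative periodic domain. Indeed, its coefficient is nonnegative when computed at one place and nonpositive at the other.

**Lemma 3.3.** *Every circle in a nice diagram is anchored.*

*Proof.* Suppose one side of a $\beta$-circle misses $R_z$. The regions along this side are bigons and rectangles, so all of their $\alpha$-edges touch this side. The union of these regions is therefore closed under crossing $\alpha$-edges. It must then be all of the connected surface $\Sigma\setminus\beta$, which contains $z$. This is a contradiction. The argument for $\alpha$-circles is the same. ∎

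**Proposition 3.4.** *Every bordered diagram can be made nice by an isotopy of $\beta$.*

*Proof.* Push a finger of $\beta$ to a point near $z$ and then once along $\partial\Sigma$. The boundary regions other than $R_z$ now form a channel of rectangles, which a path in $\Sigma\setminus\beta$ can enter only from $R_z$. Next, from each side of a $\beta$-circle that does not border $R_z$, push a finger until it first enters $R_z$. Start these fingers on edges that do not bound the channel. All the $\beta$-circles are now anchored, and they will remain so.

The surface $\Sigma$ cut along $\beta$ is planar, and $R_z$ touches all of its boundary circles. So each component of the complement of $\overline{R_z}$ in it is simply connected. It follows that all regions other than $R_z$ are disks. It also follows that a path in this complement never returns to a region, provided it leaves each region by an $\alpha$-edge other than the one by which it entered.

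The *distance* of a region is the least number of $\beta$-crossings on a path to it from $z$ in $\Sigma\setminus\alpha$. A $2n$-gon other than $R_z$ is *bad* if $n\ge3$, and its *badness* is $n-2$. Let $d$ be the greatest distance of a bad region. For each bad region at distance $d$, choose a *parent edge*: a $\beta$-edge shared with a region at distance $d-1$. The latter region is not in the channel, since a channel rectangle has only one $\beta$-edge.

Take a bad region $R$ at distance $d$. Push its parent edge across $R$ and out through a non-adjacent $\alpha$-edge. This cuts $R$ into two regions whose total badness is one less. Stop the finger as soon as it enters a bigon or a region at distance less than $d$. In any other region, run it alongside one of the two $\beta$-edges adjacent to the entering edge, avoiding the parent edge if the region is bad, and leave by the next $\alpha$-edge. By the second paragraph, the finger stops without revisiting a region.

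Each region traversed keeps its shape and its parent edge, and the extra regions created are rectangles and a bigon. Only the regions behind the base and at the tip can get worse, and then their distance is less than $d$. So no bad region has distance greater than $d$, and the total badness at distance $d$ has dropped. Induct on this total, and then on $d$. ∎

## 4. Type $D$ modules

In this section all bordered diagrams have boundary $-\mathcal Z$, and $\mathcal A=\mathcal A(\mathcal Z)$. The ends of the arcs are thus numbered against the boundary orientation.

### 4.1. Definition of the module

Let $\mathcal H$ be nice, and let $X$ be the span of its generators. Give $\mathbf x$ the idempotent $I(\mathbf x)=I(s)$, where $s$ is the set of arcs that $\mathbf x$ does not occupy.

A *half-strip* with base $\rho=[p,q]$ is a domain which is an embedded rectangle with one side $\rho\subset\partial\Sigma$, two sides on $\alpha$-arcs, and one side on $\beta$. It goes from $\mathbf x$ to $\mathbf y$ if it has no point of $\mathbf x$ inside, and $\mathbf y$ is obtained from $\mathbf x$ by replacing the corner on the side at $q$ by the corner on the side at $p$.

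**Definition 4.1.** Set $N(\mathcal H)=\mathcal A\otimes_{\mathcal I}X$, with
$$\partial\mathbf x=\sum_{\text{polygons }\mathbf x\to\mathbf y}\mathbf y\;+\sum_{\substack{\text{half-strips }\mathbf x\to\mathbf y\\ \text{with base }\rho}}\rho\otimes\mathbf y,$$
extended by the Leibniz rule.

No nonempty chain of polygons and half-strips leads from a generator to itself. Indeed, its sum would be a nonnegative domain whose $\beta$-boundary consists of whole circles. These circles are anchored, so the $\beta$-boundary vanishes. The domain is then constant on $\Sigma\setminus\alpha$, and hence zero.

### 4.2. A closed diagram

Take the plane triangle $\{-y\le x\le0,\ y\le4k+1\}$. For each pair, glue short segments of the hypotenuse around $(-p,p)$ and $(-p^*,p^*)$ by a half-turn. The result is an oriented surface $T$ of genus $k$, with one boundary circle by (2.1). Call the lines $y=q$ *rows* and the lines $x=-p$ *columns*.

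```
   4   3   2   1        columns
   |   |   |   |
   m---+---+---+---  4
       |   |   |
       m---+---+---  3
           |   |        rows
           m---+---  2
               |
               m---  1
```

Rows $p$ and $p^*$ join into one arc, and so do columns $p$ and $p^*$. These two arcs cross at the *middle point* $(-p,p)\sim(-p^*,p^*)$, marked m above. Thus crossings in $T$ correspond to strands, with $(-p,q)$ corresponding to $[p,q]$. The rows and columns cut $T$ into unit squares and small triangles along the hypotenuse.

Let $\mathcal H$ and $\mathcal H'$ be bordered diagrams. Exchange the names $\alpha$ and $\beta$ in $\mathcal H$. Glue $\partial\Sigma$, minus an interval around $z$, to the top leg of $T$, so that end $p$ meets column $p$. Declare the rows to be $\alpha$-arcs and the columns to be parts of $\beta$-circles. This is a bordered diagram $P(\mathcal H)$ with boundary $\mathcal Z$.

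Now glue $\Sigma'$ to the right leg in the same way, so that end $q$ meets row $q$, and cap the remaining boundary circle with a disk containing $z$. We obtain a closed diagram
$$D(\mathcal H,\mathcal H')=P(\mathcal H)\cup_\partial\mathcal H'.$$
Its region $R_z$ contains the small triangles and the square in the top right corner. In particular, the NW and SE quadrants at each middle point lie in $R_z$, so every circle through $T$ is anchored. By Lemma 3.3, $D(\mathcal H,\mathcal H')$ is admissible whenever $\mathcal H$ is nice and $\mathcal H'$ is provincially admissible.

**Lemma 4.2.** *If $\mathcal H$ and $\mathcal H'$ represent $Y$ and $Y'$, then $P(\mathcal H)$ represents $-Y$, and $D(\mathcal H,\mathcal H')$ represents $-Y\cup_\partial Y'$.*

*Proof.* Suppose two copies of $F^\circ$ in the boundary of a three-manifold meet along an interval $\ell$ containing the ends of the arcs. Attaching 2-handles along the $2k$ doubled arcs has the same effect as folding the two copies together. To see this, attach $F^\circ\times[0,1]$ along $(F^\circ\times\{0,1\})\cup(\ell\times[0,1])$. It consists of those 2-handles and a ball attached along a disk.

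Exchanging $\alpha$ and $\beta$ turns $Y$ into $-Y$. The handles along the closed-up columns fold $T\times1$ onto $F^\circ\subset\partial Y$. So $P(\mathcal H)$ represents $-Y$ with a collar $T\times[0,1]$ attached, marked by the rows instead of the columns. Sliding the right leg along $\partial T$ to the top leg is an isotopy of $T$ taking rows to columns and preserving their numbers. Hence the two markings agree. Finally, the handles along the closed-up rows fold $T\times0$ onto $F^\circ\subset\partial Y'$, which gives $-Y\cup_\partial Y'$ minus a ball. ∎

**Proposition 4.3.** *Let $\mathcal H$ and $\mathcal H'$ be nice. Then*
$$\widehat{CF}(D(\mathcal H,\mathcal H'))\cong\operatorname{Hom}_{\mathcal A}(N(\mathcal H),N(\mathcal H')),$$
*and the Floer differential corresponds to $f\mapsto\partial f+f\partial$.*

*Proof.* A generator on the left consists of generators $\mathbf x$ of $\mathcal H$ and $\mathbf x'$ of $\mathcal H'$, together with $k$ crossings in $T$ that use the remaining columns and rows. These crossings form a basis element $a\in I(\mathbf x)\mathcal AI(\mathbf x')$. Match this generator with the map $\mathbf x^\vee\otimes a\otimes\mathbf x'$, which sends $\mathbf x$ to $a\otimes\mathbf x'$ and the other generators to zero.

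By (HF3) the Floer differential counts polygons. Suppose a polygon crosses the right leg. On either side of this leg, every component of the complement of $\alpha$ meets $R_z$. So each piece into which the leg cuts the polygon contains a $\beta$-side. The polygon is therefore a rectangle, cut into two half-strips.

A half-strip has Euler measure zero, so it is a grid of rectangular regions. On the side of $T$ this grid cannot reach the small triangles, so it is a Euclidean rectangle in $T$. The same reasoning applies to the top leg, with $\alpha$ and $\beta$ exchanged.

By (3.1), the initial corners of a rectangle are at the lower left and upper right. The polygons are thus of five kinds.

1. Polygons in $\Sigma'$. These give the polygon terms of $\partial\mathbf x'$.
2. Rectangles in $T$. These replace $(-p_2,q_1),(-p_1,q_2)$ by $(-p_2,q_2),(-p_1,q_1)$, and give $\partial a$.
3. Unions of a rectangle $[-c,0]\times[p,q]$ and a half-strip in $\Sigma'$ with base $\rho=[p,q]$. The rectangle changes the strand $[c,p]$ to $[c,q]$. It contains no point of $a$ exactly when no strand would cross this one twice in $a\rho$. So these give the terms $a\rho\otimes\mathbf y'$ of $a\,\partial\mathbf x'$.
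4. Polygons in $\Sigma$. They run backwards, because $\alpha$ and $\beta$ were exchanged, and give the polygon terms of $f\partial$.
5. Unions of a rectangle $[-q,-p]\times[r,4k+1]$ and a half-strip in $\Sigma$ with base $\rho=[p,q]$. The rectangle changes $[q,r]$ to $[p,r]$, and so changes $a$ to $\rho a$ as in (3). These give the remaining terms of $f\partial$. ∎

### 4.3. $\partial^2=0$

**Corollary 4.4.** *$N(\mathcal H)$ is a type $D$ module. It has a finite filtration by differential submodules with quotients $\mathcal AI(\mathbf x)$.*

*Proof.* Take $\mathcal H'=\mathcal H$. The Floer differential squares to zero, so $\partial^2f=f\partial^2$ for every $\mathcal A$-linear $f$. Taking $f$ to be the projection onto $\mathcal A\otimes\mathbf x$ gives $\partial^2\mathbf x\in\mathcal A\otimes\mathbf x$. No chain of polygons and half-strips returns to $\mathbf x$, so $\partial^2\mathbf x=0$. For the same reason, the generators can be ordered so that $\partial\mathbf x$ involves only generators preceding $\mathbf x$. ∎

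### 4.4. Invariance

Fix a nice diagram $\mathcal H$, and let $\mathcal H'$ be any provincially admissible diagram. Call a generator of $D=D(\mathcal H,\mathcal H')$ *central* if its $k$ points in $T$ are all middle points.

For each set $s$ of $k$ pairs we form two balanced sutured diagrams.

- On $\Sigma\cup T$, keep the circles lying in $\Sigma$ and the closed-up columns not indexed by $s$. Call the complex $E_s$.
- On $T\cup\Sigma'$, keep the circles lying in $\Sigma'$ and the closed-up rows not indexed by $s$. Call the complex $C_s$.

Domains in either diagram vanish on $T$, since each region meeting $T$ reaches the hypotenuse. So they are also domains in $D$, and both diagrams are admissible. By (HF3), $\bigoplus E_s$ is dual to the reduction of $N(\mathcal H)$. If $\mathcal H'$ is nice, then $\bigoplus C_s$ is the reduction of $N(\mathcal H')$.

**Lemma 4.5.** *The non-central generators span a subcomplex of $\widehat{CF}(D)$. The quotient is*
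$$Q=\bigoplus_sE_s\otimes C_s.$$

*Proof.* At a middle point $m$, equation (3.1) becomes
$$n_{NE}+n_{SW}=[m\in\mathbf x]-[m\in\mathbf y].\tag{4.6}$$
So a nonnegative domain cannot create a middle point, which proves the first claim.

If $\mathbf x$ and $\mathbf y$ are both central, they therefore have the same middle points, and all four multiplicities vanish at every middle point. No other crossing in $T$ is a corner. Induction on $q-p$, using (3.1) at $(-p,q)$, shows that the square northeast of $(-p,q)$ has multiplicity zero. The domain thus vanishes on $T$, and its curves split into curves over $\Sigma$ and over $\Sigma'$. ∎

Call a cycle in $\widehat{CF}(D)$ *nondegenerate* if, for every $s$, its class in $H_*(E_s)\otimes H_*(C_s)$ defines an isomorphism $H_*(E_s)^\vee\to H_*(C_s)$.

An *elementary move* on $\mathcal H'$ is a handleslide over a circle, or an isotopy that moves one curve to one side of itself. Any isotopy is a composite of elementary moves. Indeed, two nearby positions of a curve both lie on one side of a third position, slightly farther out.

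An elementary move changes one family $\gamma$ of circles in $D$ to a family $\tilde\gamma$, which we perturb into the position of (HF2). We arrange that in $T$ each new curve runs parallel to the old one and crosses it only once, at a point $\theta\in\Theta$ next to the middle point $m$. The two curves then bound a thin strip in $T$. The part of this strip between $m$ and $\theta$ is a small triangle $\tau$, whose third corner is the new middle point $\tilde m$.

**Lemma 4.7.** *If the triple diagram of an elementary move is admissible, its triangle map takes nondegenerate cycles to nondegenerate cycles.*

*Proof.* Add the corner relations at $m$ and $\tilde m$. The multiplicities in the thin strip cancel, leaving (4.6) with right-hand side $[m\in\mathbf x]-[\tilde m\in\mathbf y]$. So the triangle map descends to the quotients $Q$. Adding corner relations in pairs at the other crossings, the proof of Lemma 4.5 shows two further facts. A holomorphic triangle between central generators preserves $s$, and its domain vanishes on $T$ outside the thin strips.

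Let $m$ be an occupied middle point. Write $t$, $t_1$ and $t_2$ for the multiplicities in its strip on $\tau$, just beyond $\theta$, and just beyond $m$. The corner relations at $\theta$ and $m$ are $t+t_1=1$ and $t-t_2=1$. Hence $t=1$ and $t_1=t_2=0$. So $\tau$ is an isolated component of the domain, and it contributes $1$ by the Riemann mapping theorem.

The remaining thin strips all follow columns, or all follow rows, so they miss one of the legs. The rest of the domain therefore splits into two pieces with disjoint supports. These are triangle domains in the sutured triple diagrams for $E_s$ and for $C_s$. Conversely, domains in those two triple diagrams vanish on $T$ outside the thin strips. So any two of them combine with the small triangles to give a domain in the closed triple diagram. The same observation shows that both sutured triple diagrams are admissible.

The induced map on $Q$ is thus $\bigoplus_sF_s\otimes F'_s$, where $F_s$ and $F'_s$ are the sutured triangle maps. Handleslides occur only over circles in $\Sigma'$, and none of these was deleted. So $F_s$ and $F'_s$ are quasi-isomorphisms by (HF2), and their tensor product preserves nondegeneracy. ∎

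**Proposition 4.8.** *If $\mathcal H$ and $\mathcal H'$ represent the same bordered manifold, then $\widehat{CF}(D(\mathcal H,\mathcal H'))$ contains a nondegenerate cycle, for any generic $J$.*

*Proof.* If $\mathcal H'=\mathcal H$, the identity morphism is such a cycle, by Proposition 4.3. Stabilizing the second diagram inside $R_z$ changes neither the complex nor $Q$. By (RS), we may therefore assume that the initial and final diagrams lie on the same surface $\Sigma'$. By Lemma 4.7, it remains to join them by elementary moves with admissible triple diagrams.

First, a finger move on an admissible diagram has an admissible triple diagram, and so does its inverse. Indeed, outside the thin bigons between $\gamma$ and $\tilde\gamma$, a nonnegative triply periodic domain agrees with a periodic domain of the original diagram. That domain is nonnegative, hence zero. What remains is periodic for $(\gamma,\tilde\gamma)$, so it also vanishes.

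Choose two small disjoint half-disks $U_\alpha,U_\beta$ along $\partial\Sigma'$ near $z$, missing all the curves. In both diagrams, push fingers from both sides of every $\alpha$-circle into $U_\alpha$, avoiding $U_\beta$. Do the same for the $\beta$-circles with the half-disks interchanged. The $\beta$-circles now stay anchored as long as $\alpha$ avoids $U_\beta$, and conversely.

Change the first $\alpha$-family into the second by moves avoiding $U_\beta$. This is possible because deleting a boundary half-disk only shrinks $\Sigma'$ by an isotopy. Then change the first $\beta$-family into the second by moves avoiding $U_\alpha$. In each of these moves, every circle in the stationary family of $D$ is anchored. So a nonnegative triply periodic domain is periodic for $(\gamma,\tilde\gamma)$, and vanishes. ∎

*Proof of Theorem 1.1.* Let $\mathcal H$ and $\mathcal H'$ be nice diagrams of $Y$. By Proposition 4.3, a nondegenerate cycle is an $\mathcal A$-linear chain map $N(\mathcal H)\to N(\mathcal H')$ whose reduction is a quasi-isomorphism. One exists by Proposition 4.8, and it is a homotopy equivalence by Lemma 2.2. ∎

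## 5. Type $A$ modules and the pairing theorem

The other two theorems now follow quickly. Let $\mathcal H$ be a nice diagram of $Y$ with boundary $\mathcal Z$. Reversing the orientation of the surface gives a nice diagram $-\mathcal H$ of $-Y$, and $N(-\mathcal H)$ is a left module over $\mathcal A=\mathcal A(\mathcal Z)$.

**Definition 5.1.** Let $M(\mathcal H)$ be the right differential module $\operatorname{Hom}_{\mathcal A}(N(-\mathcal H),\mathcal A)$.

*Proof of Theorem 1.2.* The functor $\operatorname{Hom}_{\mathcal A}(\,\cdot\,,\mathcal A)$ preserves homotopy equivalences. Apply it to Theorem 1.1 for $-Y$. ∎

*Proof of Theorem 1.3.* Choose nice diagrams $\mathcal H_i$ of $Y_i$. The natural map
$$M(\mathcal H_1)\mathbin{\widetilde\otimes}_{\mathcal A}N\to M(\mathcal H_1)\otimes_{\mathcal A}N$$
is a quasi-isomorphism for $N=\mathcal AI(s)$. By the filtration of Corollary 4.4, it is one for $N=N(\mathcal H_2)$. Over a field it is then a homotopy equivalence. Proposition 4.3 gives
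$$M(\mathcal H_1)\otimes_{\mathcal A}N(\mathcal H_2)=\operatorname{Hom}_{\mathcal A}(N(-\mathcal H_1),N(\mathcal H_2))\cong\widehat{CF}(D(-\mathcal H_1,\mathcal H_2)).$$
By Lemma 4.2, this admissible diagram represents $Y_1\cup_\partial Y_2$. ∎

## 6. Comparison with the holomorphic definitions

This section proves Theorem 1.4. We treat type $D$ modules of nice diagrams first, then reduce type $A$ to type $D$, and finally allow arbitrary diagrams.

### 6.1. Curves in nice diagrams

We recall the part of the definitions in [LOT] that we need. Let $\partial\mathcal H=\mathcal Z$ and $\mathcal A=\mathcal A(\mathcal Z)$. Consider embedded holomorphic curves $S\to\Sigma\times[0,1]\times\mathbb R$ from $\mathbf x$ to $\mathbf y$, of degree $g$ over the strip, asymptotic to chords $\rho_1,\dots,\rho_m$ at increasing heights. The domain $B$ of such a curve is nonnegative, and its index is
$$\operatorname{ind}=(g-\chi(S))+2e(B)+m.\tag{6.1}$$
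For $m\le1$ this equals $e(B)+n_{\mathbf x}(B)+n_{\mathbf y}(B)+m/2$.

The number of these curves of index one, modulo translation, is the coefficient of $\mathbf y$ in the operation $\mathsf m_{m+1}(\mathbf x,\rho_1,\dots,\rho_m)$ of $\widehat{CFA}_J(\mathcal H)$. Each such curve also contributes $(-\rho_1)\cdots(-\rho_m)\otimes\mathbf y$ to $\partial\mathbf x$ in $\widehat{CFD}_J(\mathcal H)$, and there are no other contributions.

**Proposition 6.2.** *If $\mathcal H$ is nice, then $\widehat{CFD}_J(\mathcal H)=N(\mathcal H)$.*

*Proof.* All three terms in (6.1) are nonnegative, so $m\le1$. If $m=0$, then $B$ is a nonnegative domain of index one in $D(\mathcal H,\mathcal H)$, and (HF3) applies.

Suppose $m=1$ and the algebra coefficient is nonzero. Write the chord as $[p,q]$ in the numbering of Section 4. Adding the rectangle $[-p,0]\times[p,q]\subset T$ to $B$ gives a nonnegative domain of index one in $D(\mathcal H,\mathcal H)$, starting at $\mathbf x^\vee\otimes I(\mathbf x)\otimes\mathbf x$. By (HF3) it is a polygon, so $B$ is a half-strip. Conversely, each half-strip has index one and contributes $1$, by the Riemann mapping theorem. ∎

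### 6.2. Recovering type $A$ from type $D$

Write $\bar s$ for the complement of $s$. For a strictly unital right $\mathcal A_\infty$ module $M$, define a right $\mathcal A$-module
$$\kappa(M)=\bigoplus_sMI(s)\otimes I(\bar s)\mathcal A,$$
$$\partial(x\otimes b)=x\otimes\partial b+\sum_{m\ge0}\ \sum_{\rho_1,\dots,\rho_m}\mathsf m_{m+1}(x,\rho_1,\dots,\rho_m)\otimes\rho_m\cdots\rho_1b.$$
The sum is finite because $\mathcal A_+$ is nilpotent.

This is the usual twisting construction. It gives a differential module, and preserves homotopy equivalences, because for each $s$
$$\sum_\rho I(s)\,(\partial\rho\otimes\rho+\rho\otimes\partial\rho)\,I(\bar s)=\sum_{\rho,\pi}I(s)\,\rho\pi\otimes\pi\rho\,I(\bar s).$$
To check this identity, consider a term on the right. If the four endpoints lie in distinct pairs, then either the chords interleave and one product vanishes, or they commute and the terms $(\rho,\pi)$ and $(\pi,\rho)$ cancel. Otherwise both products survive only for chords $[p,r]$ and $[r,q]$ with $p,q,r$ in distinct pairs. The term is then $\{[p,r],[r,q]\}\otimes[p,q]$ if the pair of $r$ lies in $s$, and the same with the factors exchanged if it does not. These are the terms on the left.

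Regard left $\mathcal A(-\mathcal Z)$-modules as right $\mathcal A$-modules. Then
$$\kappa(\widehat{CFA}_J(\mathcal H))=\widehat{CFD}_J(\mathcal H),\qquad\kappa(M(\mathcal H_0))=N(P(-\mathcal H_0))\tag{6.3}$$
for any provincially admissible $\mathcal H$ and any nice $\mathcal H_0$. The first equality restates the definitions. For the second, $P(-\mathcal H_0)$ is nice, its polygons are kinds (2), (4) and (5) in Proposition 4.3, and its half-strips are the rectangles in kind (3).

**Proposition 6.4.** *If $\kappa(M)\simeq\kappa(M')$, then $M\simeq M'$.*

*Proof.* Every $\mathcal A_\infty$ module is homotopy equivalent to a differential module, and quasi-isomorphisms are $\mathcal A_\infty$ homotopy equivalences [Ke]. Let $K$ be the differential bimodule $\kappa(\mathcal A)$. It suffices to show, for each differential module $M$, that
$$M\to\operatorname{Hom}_{\mathcal A}(K,\kappa(M)),\qquad x\mapsto(a\otimes b\mapsto xa\otimes b),$$
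is a quasi-isomorphism. Both sides are exact in $M$. The finite filtration by the submodules $M\mathcal A_+^j$ reduces us to the one-dimensional module with idempotent $I(s)$.

In this case the target has a basis of pairs $(a^\vee,b)$. Here $a$ and $b$ are basis elements with complementary right idempotents, and $b\in I(\bar s)\mathcal A$. Draw a strand $[p,q]$ of $b$ at $(-p,q)$ and a strand $[p,q]$ of $a$ at $(p,q)$, drawing horizontal strands at both representatives.

The differential resolves a crossing in $b$, or creates one in $a$, or moves a right factor $\rho$ from $a$ to $b$. As in Proposition 4.3, it therefore counts empty rectangles in the cone $|x|\le y$. It preserves the number $w(\sigma)$ of strands of $a$ and $b$ covering each interval $\sigma$. The summand $w=0$ is spanned by $(I(s)^\vee,I(\bar s))$, which is the image of our map. We must show that the summands with $w\ne0$ are acyclic.

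We may discard the rectangles containing any given unit square by passing to an associated graded complex. Indeed, if the square has center $(x_0,y_0)$, count the points with $-y_0<x<x_0$ and $y>y_0$. A rectangle raises this number by one if it contains the square, and otherwise leaves it unchanged.

By (2.1), there is a point $p$ with $w(\sigma_p)>0$ and $w(\sigma_{p^*-1})=0$. Call a point, and its column, *live* if $|x|\le p\le y$. There are at least two live points. One is a strand covering $\sigma_p$. The other is the strand ending in the pair $\{p,p^*\}$, which is drawn in row $p$ because no chord ends at $p^*$.

Discard the rectangles crossing the line $y=p-\frac12$. Also discard those that give $b$ a chord starting at $p^*$, or deprive $a$ of one. This again is a passage to an associated graded complex, since no rectangle does the reverse. The remaining rectangles preserve the set of live columns.

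For each such set, choose consecutive live columns $c<c'$, and discard all rectangles not contained in $[c,c']\times[p,\infty)$. What is left of the differential exchanges the heights of the points in columns $c$ and $c'$, when the left one is lower. That rectangle is always empty, since a point inside it would be live. So the differential cancels the basis elements in pairs, and the complex is acyclic. ∎

### 6.3. Arbitrary diagrams

For diagrams that are not nice we quote the following consequence of compactness in symplectic field theory and gluing; see [BEHWZ, §10], [Li, Appendix A] and [LOT, §9.1].

**Neck stretching.** *Let $P\cup_\partial\mathcal H'$ be admissible. Consider pairs $(u,u')$ of embedded curves, for $P$ and $\mathcal H'$, with the same $m\ge0$ chords at the same heights. Give such a pair the index $\operatorname{ind}u+\operatorname{ind}u'-m$. If the pairs of index at most one are transversely cut out, then for a sufficiently long neck the differential of $\widehat{CF}(P\cup_\partial\mathcal H')$ counts the pairs of index one.*

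**Proposition 6.5.** *Let $\mathcal H$ be nice and $\mathcal H'$ provincially admissible, both with boundary $-\mathcal Z$. For a long neck,*
$$\widehat{CF}(D(\mathcal H,\mathcal H'))\cong\operatorname{Hom}_{\mathcal A}(N(\mathcal H),\widehat{CFD}_J(\mathcal H')).$$

*Proof.* Take $P=P(\mathcal H)$. Use the Euclidean complex structure on $T$, and continue the rows as horizontal rays. By (6.1), $\operatorname{ind}u\ge m$. The pairs with $m=0$ give the polygons in $P$ and the curves without chords in $\mathcal H'$.

If $m>0$, then $\operatorname{ind}u'\ge1$, so $\operatorname{ind}u'=1$ and $\operatorname{ind}u=m$. Thus $u'$ is rigid, and its chords $\rho_1,\dots,\rho_m$, read in $\mathcal Z$, have distinct heights. The curve $u$ consists of disks, each of degree one over the strip and of Euler measure zero. We claim that exactly one such $u$ starts at $\mathbf x^\vee\otimes a$ if $a\rho_1\cdots\rho_m\ne0$, and none otherwise.

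By the Riemann–Hurwitz formula, a nonconstant disk with $r$ chords has total branching $(r-1)/2$ over the surface, where a boundary branch point counts $\frac12$. So disks without chords are constant. If $r\ge1$, each of the $r-1$ sides between consecutive chords must turn back, because it cannot pass a middle point. This uses all the branching. Closing the resulting slits gives an immersed grid of rectangles based on the right leg. Hence the disk covers a Euclidean half-strip in $T$ with $r-1$ horizontal slits.

Given its column, rows and heights, there is exactly one such disk. Its real part is constant on the $\beta$-side, and its imaginary part is a prescribed step function on the $\alpha$-side. This linear boundary value problem has a unique solution with bounded imaginary part, a Schwarz–Christoffel map. Uniqueness and the index count show that the solution is regular.

At each height $u$ and $u'$ occupy complementary arcs, so distinct disks of $u$ never meet along the boundary. Their intersection numbers are therefore unchanged when the heights are moved far apart. In that limit, each intersection corresponds to a point of the current generator inside one of the $m$ successive rectangles. So $u$ exists and is embedded exactly when each chord in turn acts by an empty rectangle. This proves the claim, and the resulting terms are those of $a\,\partial\mathbf x'$. ∎

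*Proof of Theorem 1.4.* Let $\mathcal H_0$ be a nice diagram of $Y$. If $\mathcal H$ is nice, then $\widehat{CFD}_J(\mathcal H)\simeq N(\mathcal H_0)$ by Proposition 6.2 and Theorem 1.1.

In general, the reduction of $\widehat{CFD}_J(\mathcal H)$ counts curves without chords, so it is $\bigoplus C_s$. Propositions 4.8 and 6.5 give a module map $N(\mathcal H_0)\to\widehat{CFD}_J(\mathcal H)$ whose reduction is a quasi-isomorphism. It is a homotopy equivalence by Lemma 2.2.

Finally, $P(-\mathcal H_0)$ is another nice diagram of $Y$, by Lemma 4.2. So (6.3) gives $\kappa(\widehat{CFA}_J(\mathcal H))\simeq\kappa(M(\mathcal H_0))$, and Proposition 6.4 gives $\widehat{CFA}_J(\mathcal H)\simeq M(\mathcal H_0)$. ∎
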